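\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sp}{\mathcal S_*}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{CW Type of Function Spaces and Chromatic Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the space $Y^X$ of pointed maps between CW complexes, with the compact
open topology, for an arbitrary domain $X$ and an arbitrary $p$-local target $Y$.

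To $Y$ we attach a ring spectrum $R_Y$, made of self-maps of the iterated loop
spaces of $Y$. Some iterated loop space of $Y^X$ is contractible, and not merely
weakly contractible, if and only if $X$ is acyclic for the homology theory $R_Y$.
Up to looping, this characterizes the strongly $f$-local spaces for every map $f$.

If some iterated loop space of $Y^X$ has CW type, then $R_Y\wedge X$ is a perfect
module. The converse holds, with explicit homological conditions on $X$, whenever
the chromatic height of $Y$ is infinite or at most one.

For each $n$ we determine the complexes $X$ for which $Y^X$ has CW type, after
looping, for all $Y$ of height at most $n$. After looping, the theorems of Milnor
and Kahn are the two ends of this scale.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a pointed CW complex and $Y$ a pointed space of CW homotopy type. We
write $Y^X$ for the space of pointed maps with the compact open topology. Milnor
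\cite{milnor} proved that $Y^X$ has CW type if $X$ is finite. Kahn \cite{kahn}
proved the same when $\pi_k(Y)=0$ for $k>n$ and $X$ has finite $n$-skeleton. The
search for necessary and sufficient conditions was taken up by Smrekar \cite{S}.
He treated $Y^X$ as the limit of the spaces $Y^K$, for finite $K\subset X$, and
settled the case of Eilenberg-MacLane targets.

For targets with infinitely many homotopy groups the known results concern special
domains. If $Y$ is a simply connected finite complex and $X$ is a large sphere with
$p$ inverted, then CW type is equivalent to the existence of an eventual H-space
exponent at $p$ \cite{S10}. The spaces $Y^{BG}$ of Miller's theorem \cite{miller}
are weakly contractible, and it is conjectured in \cite[\S2.4]{S} that they do not
have CW type. More generally, a map $f$ may induce a weak equivalence of function
spaces without inducing a homotopy equivalence. In the first case the target is
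called $f$-local, and in the second strongly $f$-local. The problem of describing
the difference is raised in \cite[\S3.2]{S}, following V.~Halperin.

We show that, at a prime and after looping, these are questions of stable homotopy
theory. Inverting the loop functor on pointed spaces produces a stable category, in
which every space has an endomorphism ring spectrum. This ring governs the topology
of the function spaces into that space, and the nilpotence theorem applies to it.

\subsection*{Overview of results}

Fix a prime $p$. We call $Y^X$ \emph{eventually CW} if $\Omega^kY^X$ has CW type
for some $k$, and \emph{eventually contractible} if $\Omega^kY^X$ is contractible
for some $k$. The number of loopings needed can be arbitrarily large, by the
examples of \cite[\S3.3]{S}. We say that $Y$ has an \emph{eventual exponent} if the
$p^s$-th power map of $\Omega^kY$ is nullhomotopic for some $s$ and $k$.

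In \S\ref{ring} we define the ring spectrum $R_Y$, for which
\[ \pi_0R_Y=\colim_k\,[\Omega^kY,\Omega^kY]. \]
The \emph{height} of a $p$-local space $Y$ is the least $n\geq-1$ such that $Y^W$
has only finitely many nontrivial homotopy groups for a finite complex $W$ of type
$n+1$. It is infinite if there is no such $n$. Postnikov sections have height $-1$,
the space $BU_{(p)}$ has height $1$, and noncontractible $p$-local simply connected
finite-dimensional complexes with nonzero mod $p$ homology have infinite height.

In the following theorems $X$ is any CW complex.

\begin{thmA}
Let $Y$ be $p$-local. Then $Y^X$ is eventually contractible if and only if
$R_Y\wedge X=0$.
\end{thmA}

This is the main result, and it is proved in \S\ref{contractible}. It follows that
$\Omega^kY$ is strongly $f$-local for some $k$ if and only if $f$ is an isomorphism
in $R_Y$-homology. It also follows that $Y^{K(\ZZ/p,m)}$ is eventually contractible
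if and only if $Y$ has height less than $m$.

\begin{thmB}
Let $Y$ be $p$-local. If $Y^X$ is eventually CW, then $R_Y\wedge X$ is a perfect
$R_Y$-module. The converse holds if the height of $Y$ is infinite or at most one.

If $Y$ has infinite height, then $Y^X$ is eventually CW if and only if one of the
following holds.
\begin{itemize}
\item[(a)] $H_*(X;\ZZ_{(p)})$ is finitely generated.
\item[(b)] $H_*(X;\FF_p)$ and $H_*(X;\QQ)$ are finite-dimensional, and the fibre of
the rationalization of $\Omega^2Y$ has an eventual exponent.
\item[(c)] $H_*(X;\FF_p)$ is finite-dimensional, and $Y$ has an eventual exponent.
\end{itemize}
\end{thmB}

So at infinite height, H-space exponents are the only way to go beyond Milnor's
theorem. At height one the same statement holds with $K$-theory in place of
$\ZZ_{(p)}$- and $\FF_p$-homology. Necessity is proved in \S\ref{necessary} and the
rest in \S\ref{explicit}. For finite heights $n\geq2$ we do not know whether
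perfectness is sufficient. For these heights we have Theorem A and the following
result of \S\ref{allY}.

\begin{thmC}
Let $0\leq n\leq\infty$. Then $Y^X$ is eventually CW for all $p$-local $Y$ of height
at most $n$ if and only if $L_n^f\Sigma^\infty X$ is a compact $L_n^f$-local
spectrum.
\end{thmC}

In \S\ref{millersec} we deduce the conjecture on Miller's spaces for simply
connected targets, whenever the group and the target both have nonzero mod $p$
homology for some $p$.

\subsection*{Conventions and basic tools}

Spaces and maps are pointed, subcomplexes contain the base point, and homology is
reduced. We write $\Map(X,Y)$ for the weak homotopy type of $Y^X$, an object of the
$\infty$-category $\Sp$ of pointed spaces. For finite $X$, Milnor's theorem allows
us to ignore the distinction. A space is \emph{$p$-local} if its homotopy groups
$\pi_m$, $m\geq2$, are $\ZZ_{(p)}$-modules. If $Y$ is $p$-local, so is $\Map(X,Y)$.

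All the point-set topology we need is contained in the next lemma.

\begin{lem}\label{top}\ 
\begin{enumerate}
\item If $Y^X$ has CW type, then each finite subcomplex $K$ lies in a finite
subcomplex $L$ for which $Y^{X/L}\to Y^{X/K}$ is nullhomotopic.
\item If each finite subcomplex $K$ lies in a finite subcomplex $L$ for which
$Y^L\to Y^K$ is nullhomotopic, then $Y^X$ is contractible.
\item Being eventually CW passes to homotopy retracts. It has the two-out-of-three
property for cofibre sequences in $X$ and for fibre sequences in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
By Stasheff's theorem \cite{stasheff}, the homotopy fibre of a map between spaces
of CW type has CW type. In particular $Y^{X/K}$ has CW type in (i), and
\cite[Theorem 2.2.1]{S} applied to it gives $L$.

For countable $X$, statement (ii) is \cite[Proposition 1.2.4]{S}. In general every
countable subcomplex lies in a countable subcomplex satisfying the hypothesis, and
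\cite[Corollary 2.2.7]{S} applies.

For (iii), a space dominated by a CW complex has CW type. In a cofibre or fibre
sequence, each of the three function spaces is, after looping, the homotopy fibre
of a map between loopings of the other two.
\end{proof}

Let $K(h)$ denote Morava $K$-theory at $p$, with $K(0)=H\QQ$ and $K(\infty)=H\FF_p$.
A finite complex has type $n$ if it is $K(h)$-acyclic exactly for $h<n$. Complexes
of positive type are taken to have $p$-power torsion homology. We use the thick
subcategory and periodicity theorems of Hopkins and Smith \cite{HS}. We use their
nilpotence theorem in the following form: a $p$-local ring spectrum that is
$K(h)$-acyclic for all $0\leq h\leq\infty$ is zero.

For $1\leq h<\infty$ choose a complex $F$ of type $h$ with a $v_h$ self-map
$v\colon\Sigma^eF\to F$, and let $T(h)$ be the telescope of the dual of $v$. The
telescopic functor $\Phi_v$ from $\Sp$ to spectra preserves finite limits and
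satisfies
\[ \pi_*\Phi_vU=v^{-1}\pi_*\Map(F,U),\qquad \Phi_v\Omega^\infty E\simeq T(h)\wedge E; \]
see \cite[\S3]{kuhn}. The groups $\pi_*\Phi_vU$ are the $v_h$-periodic homotopy
groups of $U$. If $v^*\colon U^F\to\Omega^eU^F$ is an equivalence, then
$U^F\simeq\Omega^\infty\Phi_vU$. Spectra that are bounded above are $T(h)$-acyclic.

\begin{thm}[Bousfield {\cite[Corollary 4.8]{B01}}]\label{bousfield}
For each $n\geq0$ there are a finite complex $W$ of type $n+1$ and an integer
$d\geq1$ with the following property. Let $A$ be a $d$-connected $p$-local space
whose rational homotopy groups, and $v_h$-periodic homotopy groups for
$1\leq h\leq n$, vanish. Then $\Map(A,U)\simeq*$ for every $p$-local $U$ with
$\Map(W,U)\simeq*$.
\end{thm}

Finally, $L_n^f$ is the smashing localization of $p$-local spectra whose kernel is
generated by the finite spectra of type greater than $n$. It is localization at
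$H\QQ\vee T(1)\vee\dots\vee T(n)$; see \cite{finite}. We let $L^f_\infty$ be
$p$-localization. A module is \emph{perfect} if it is a compact object of the
category of modules.

\section{The ring spectrum of a target}\label{ring}

Let $\DD$ be the colimit of the sequence of $\infty$-categories
\[ \Sp\xrightarrow{\ \Omega\ }\Sp\xrightarrow{\ \Omega\ }\Sp\longrightarrow\cdots. \]
This is the dual of the Spanier-Whitehead construction; it goes back to Heller
\cite{heller}. By \cite[\S C.1.1]{SAG}, applied to $\Sp^{\mathrm{op}}$, the category
$\DD$ is stable and $\Sp\to\DD$ preserves finite limits. Moreover, every functor
from $\Sp$ to a stable $\infty$-category that preserves finite limits factors
through an exact functor on $\DD$.

The homotopy classes of morphisms from $U$ to $V$ in $\DD$ form the group
$\colim_k[\Omega^kU,\Omega^kV]$. Thus $U$ is zero in $\DD$ if and only if it has
only finitely many nontrivial homotopy groups. We then write $U\sim0$.

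\begin{defn}
Let $\hom$ denote the mapping spectrum in $\DD$. The ring spectrum of $Y$ is the
associative ring spectrum $R_Y=\hom(Y,Y)$.
\end{defn}

Clearly $R_{\Omega Y}\simeq R_Y$. An integer $q\in\pi_0R_Y$ is represented by the
$q$-th power map. Hence if $Y$ is $p$-local then so is $R_Y$, and in that case
\[ Y\text{ has an eventual exponent}\iff H\QQ\wedge R_Y=0. \]

\begin{lem}\label{formal}\ 
\begin{enumerate}
\item If $T\colon\Sp\to\Sp$ preserves finite limits, there is a ring map
$R_Y\to R_{TY}$. If $T$ is a functor from $\Sp$ to spectra that preserves finite
limits, then $TY$ is an $R_Y$-module.
\item For finite $K$ there is a natural equivalence of $R_Y$-modules
$\hom(Y^K,Y)\simeq R_Y\wedge K$. Moreover $Y^K\sim0$ if and only if
$R_Y\wedge K=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), $T$ induces an exact functor on $\DD$, hence a map of endomorphism ring
spectra. In (ii), both sides preserve finite colimits in $K$ and agree on $S^0$.
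The object $Y^K$ lies in the thick subcategory generated by $Y$. So if
$\hom(Y^K,Y)=0$ then $\hom(Y^K,Y^K)=0$, which means $Y^K\sim0$.
\end{proof}

Part (i) applies to $\Phi_v$, to $\Map(Z,-)$ for any $Z$, and to filtered colimits
of such functors. We will often use that if $R_Y\wedge X=0$, then $M\wedge X=0$ for
every $R_Y$-module $M$.

Let $Y$ be $p$-local. By Lemma \ref{formal} and the thick subcategory theorem, $Y$
has height at most $n<\infty$ if and only if $R_Y\wedge W=0$ for one, and then for
every, finite complex $W$ of type $n+1$. Consequently, for $0\leq n\leq\infty$,
\begin{equation}\label{kill}
\text{if $Y$ has height at most $n$ and $L_n^fC=0$, then $R_Y\wedge C=0$.}
\end{equation}

The next proposition is the standard consequence of the nilpotence theorem for ring
spectra (compare \cite[Theorem E]{CSY}), applied to $R_Y$.

\begin{prop}\label{height}
If $Y$ is $p$-local of height $n$, where $0\leq n\leq\infty$, then
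$K(n)\wedge R_Y\neq0$.
\end{prop}

\begin{proof}
Write $R=R_Y$. Suppose that $K(h)_*R=0$ for $m\leq h\leq\infty$, with $m$ finite,
and let $W$ have type $m$. The ring spectrum $R\wedge W\wedge DW$ is then acyclic
for every Morava $K$-theory, so it is zero. Hence $R\wedge W=0$, and $Y$ has height
less than $m$.

If $n$ is finite, then $R$ annihilates a complex of type $n+1$, so $K(h)_*R=0$ for
$n<h\leq\infty$ by the K\"unneth theorem. The first paragraph gives $K(n)_*R\neq0$.

Let $n=\infty$ and suppose that $H_*(R;\FF_p)=0$. Then the unit of $R$ factors
through a map $g$ from the sphere to a finite $p$-local spectrum, with $g$ zero in
mod $p$ homology. For large $h$ the Atiyah-Hirzebruch spectral sequences for the
target and the cofibre of $g$ collapse, and counting dimensions gives $K(h)_*g=0$.
So the ring $K(h)_*R$ is zero for all large $h$. By the first paragraph the height
is finite, a contradiction.
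\end{proof}

\begin{cor}\label{supp}
Let $Y$ be $p$-local of height $n\geq0$. If $R_Y\wedge X$ is perfect, then
$K(n)_*X$ is finite-dimensional, and so is $H_*(X;\QQ)$ unless $Y$ has an eventual
exponent. If $R_Y\wedge X=0$, the same holds with `zero' in place of
`finite-dimensional'.
\end{cor}

\begin{proof}
If $R_Y\wedge X$ is perfect, then $R_Y\wedge L\to R_Y\wedge X$ has a section for
some finite subcomplex $L$. If it is zero we take $L=*$. By the K\"unneth theorem,
$K(h)_*L\to K(h)_*X$ is onto whenever $K(h)_*R_Y\neq0$. Take $h=n$ and $h=0$.
\end{proof}

\section{Necessary conditions for CW type}\label{necessary}

The following theorem needs no hypothesis on $Y$.

\begin{thm}\label{nec}
If $Y^X$ is eventually CW, then $R_Y\wedge X$ is a perfect $R_Y$-module. If $Y^X$ is
eventually contractible, then $R_Y\wedge X=0$.
\end{thm}

\begin{proof}
After looping $Y$ we may assume that $Y^X$ has CW type. For any complex $A$ put
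$N(A)=\hom(\Map(A,Y),Y)$. For finite $K\subset X$, Lemma \ref{formal} gives cofibre
sequences of $R_Y$-modules
\[ R_Y\wedge K\to N(X)\to N(X/K). \]
By Lemma \ref{top}(i), the colimit of the third terms over $K$ is zero. Hence
$R_Y\wedge X\simeq N(X)$, which proves the second assertion.

By the same lemma with $K=*$, the map $N(X)\to N(X/L)$ is null for some finite $L$.
So $N(X)$ is a retract of $R_Y\wedge L$.
\end{proof}

This already tells us for which targets Milnor's theorem can be improved, and
exhibits domains for which only Postnikov sections will do.

\begin{cor}
Let $Y$ be $p$-local.
\begin{enumerate}
\item There is a complex $X$ with infinite mod $p$ homology and $Y^X$ eventually CW
if and only if $Y$ has finite height.
\item Suppose that $K(h)_*X$ is infinite-dimensional for all $0\leq h\leq\infty$, as
it is for $\mathbb CP^\infty$ and for $\Omega S^m$, $m\geq2$. Then $Y^X$ is
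eventually CW if and only if $Y$ has only finitely many nontrivial homotopy groups.
\end{enumerate}
\end{cor}

\begin{proof}
Necessity follows from Theorem \ref{nec} and Corollary \ref{supp}. Conversely, if
$Y^W\sim0$ and $X=\bigvee_{i\geq0}\Sigma^iW$, then $\Omega^kY^X$ is a product of
contractible spaces for large $k$. Sufficiency in (ii) is clear.
\end{proof}

\section{Contractible function spaces}\label{contractible}

Here we prove Theorem A. We begin with its consequences.

\begin{cor}
Let $Y$ be $p$-local and let $f\colon A\to B$ be a map of CW complexes. Then
$f^*\colon\Omega^kY^B\to\Omega^kY^A$ is a homotopy equivalence for some $k$ if and
only if $R_Y\wedge f$ is an equivalence.
\end{cor}

\begin{proof}
Let $C$ be the mapping cone of $f$. Then $Y^C$ is the homotopy fibre of
$Y^B\to Y^A$, and $\Omega Y^B$ is the homotopy fibre of $\Omega Y^A\to Y^C$. So the
condition on $f^*$ says that $Y^C$ is eventually contractible.
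\end{proof}

\begin{cor}
Let $Y$ be $p$-local of height $n$, where $1\leq n\leq\infty$. If $Y^X$ is
eventually contractible, then
\begin{enumerate}
\item $K(n)_*X=0$, and
\item $X$ is rationally acyclic or $Y$ has an eventual exponent.
\end{enumerate}
The converse holds for $n=1$ and $n=\infty$. It holds for every finite $n$ if
{\rm(i)} is replaced by the condition that $T(h)_*X=0$ for $1\leq h\leq n$.
\end{cor}

\begin{proof}
Necessity is Corollary \ref{supp}. For the converse, recall that $T(1)$ and $K(1)$
have the same acyclics \cite{B79}. In each case $X\wedge P$ is $L_n^f$-acyclic,
where $P$ is a mod $p$ Moore space. By \eqref{kill}, the spectrum $R_Y\wedge X$ is
rational, and by (ii) it is zero.
\end{proof}

\begin{cor}
Let $Y$ be $p$-local and $m\geq1$. Then $Y^{K(\ZZ/p,m)}$ is eventually contractible
if and only if $Y$ has height less than $m$.
\end{cor}

\begin{proof}
A $p$-local ring spectrum that annihilates a finite spectrum of type $m$ annihilates
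every $(m-1)$-connected $\pi$-finite space \cite[Theorem E]{CSY}. On the other hand
$K(n)_*K(\ZZ/p,m)\neq0$ for $m\leq n\leq\infty$ \cite{RW}. Apply Theorem A and
Corollary \ref{supp}.
\end{proof}

One direction of Theorem A is in Theorem \ref{nec}. The difficulty in the other is
uniformity. If $R_Y\wedge X=0$, then each finite $K$ lies in a finite $L$ with
$Y^L\to Y^K$ null after looping, but the number of loopings depends on $K$. We first
prove the weak version of the theorem. We then apply it to an auxiliary target that
sees all these maps at once.

\begin{prop}\label{weak}
If $V$ is $p$-local and $R_V\wedge X=0$, then $\Map(X,V)\sim0$.
\end{prop}

When $V$ has height $n<\infty$ and $X$ is $L_n^f$-acyclic, this can be extracted
from Bousfield's work; see \cite[Theorem 1.1]{BHS}. The general case takes three
lemmas. We will use that $\Map(X,V)\sim0$ if $H^*(X;\pi_mV)=0$ for all large $m$, as
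one sees from the Postnikov tower of $\Omega^kV$.

\begin{lem}\label{down}
Let $V$ be $p$-local of height at most $h$, where $0\leq h<\infty$. If
$R_V\wedge X=0$, then $\Map(X,V)$ has height at most $h-1$.
\end{lem}

\begin{proof}
Let $h=0$. Then $p$ is invertible in $R_V$, so $\pi_mV$ is rational for large $m$.
Either $V\sim0$, or $X$ is rationally acyclic by Corollary \ref{supp}. In both cases
$\Map(X,V)\sim0$.

Let $h\geq1$, and take $F$ of type $h$ with its self-map $v$. The cofibre of $v$ has
type $h+1$. So after looping $V$, the map $v^*\colon V^F\to\Omega^eV^F$ is an
equivalence, and $V^F\simeq\Omega^\infty\Phi_vV$. Since $\Phi_vV$ is an
$R_V$-module,
\[ \Map(X,V)^F\simeq\Map(X,\Omega^\infty\Phi_vV)
   \simeq\Map_{R_V}(R_V\wedge X,\Phi_vV)\simeq*. \qedhere \]
\end{proof}

The next lemma is in the spirit of Bousfield's key lemma \cite{B94}. Once $X\wedge X$
is invisible to the target, $X$ behaves like a spectrum.

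\begin{lem}\label{linear}
Let $X$ be connected, and let $V=\Omega V'$ with $\Map(X\wedge X,V')\simeq*$. There
is a connective spectrum $B$ such that $\Omega^\infty B\simeq\Map(X,V)$ and
\[ \Map(E,B)\simeq\Map(\Omega^\infty(X\wedge E),V) \]
for all connective spectra $E$.
\end{lem}

\begin{proof}
Let $Z$ be a wedge of $r\geq0$ copies of $X$. For $j\geq2$ we have
$\Map(Z^{\wedge j},V')\simeq*$, and therefore
$\Map((Z^{\wedge j})_{h\Sigma_j},V')\simeq*$. The space
$QZ=\Omega^\infty\Sigma^\infty Z$ has a filtration that starts with $Z$ and has
these homotopy orbit spaces as its further quotients \cite{may}. Hence
$\Map(QZ/Z,V')\simeq*$. Since $V=\Omega V'$, the restriction
\[ \Map(QZ,V)\to\Map(Z,V)=\Map(X,V)^r \]
is an equivalence.

Put $G(E)=\Map(\Omega^\infty(X\wedge E),V)$. We have shown that $G$ takes finite
sums of copies of the sphere spectrum $\mathbb S$ to products, and that
$G(\mathbb S)\simeq\Map(X,V)$. The functor $\Omega^\infty$ preserves sifted colimits
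of connective spectra \cite[1.4.3.9]{HA}, so $G$ takes sifted colimits to limits.
Connective spectra are freely generated under sifted colimits by the finite sums of
copies of $\mathbb S$ \cite[\S7.1.4]{HA}. Hence the restriction of $G$ to these sums
defines a connective spectrum $B$, and $B$ represents $G$.
\end{proof}

\begin{lem}\label{root}
Let $V$ be $p$-local of finite height. If $R_V\wedge X=0$ and
$\Map(X\wedge X,V)\sim0$, then $\Map(X,V)\sim0$.
\end{lem}

\begin{proof}
Let $n\geq0$ bound the height of $V$, and take $W$ and $d$ from Theorem
\ref{bousfield}. After suspending $X$ and looping $V$, we may assume that Lemma
\ref{linear} applies and that $\Map(W,V)\simeq*$. Write
$D=\Map(X,V)\simeq\Omega^\infty B$. By Lemma \ref{formal} there is a ring map
$R_V\to R_D$.

For $1\leq h\leq n$ the spectrum $T(h)\wedge B\simeq\Phi_vD$ is an $R_V$-module.
Hence
\[ T(h)\wedge X\wedge B=0. \]

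Next, either $X$ is rationally acyclic or $H\QQ\wedge R_V=0$. In the second case $D$
has an eventual exponent, so $\pi_jB$ is torsion for large $j$. In both cases we can
choose $m>d$ so that the cover $B'=\tau_{\geq m}B$ satisfies
$H\QQ\wedge X\wedge B'=0$. The cofibre of $B'\to B$ is bounded above, so
$T(h)\wedge X\wedge B'=0$ for $1\leq h\leq n$ as well.

Thus $A=\Omega^\infty(X\wedge B')$ is a $d$-connected $p$-local space. Its rational
homotopy groups vanish, and so do its $v_h$-periodic homotopy groups for
$1\leq h\leq n$. Lemma \ref{linear} and Theorem \ref{bousfield} give
\[ \Map(B',B)\simeq\Map(A,V)\simeq*. \]
In particular the covering map $B'\to B$ is null. Hence $\pi_jD=\pi_jB=0$ for
$j\geq m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weak}]
Suppose that $V$ has infinite height. By Corollary \ref{supp}, $X$ is
$\FF_p$-acyclic. Moreover, either $X$ is $\ZZ_{(p)}$-acyclic, or $\pi_mV$ is a
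bounded $p$-group for large $m$. In both cases $H^*(X;\pi_mV)=0$ for large $m$.

Suppose that $V$ has finite height $n$. Each space $\Map(X^{\wedge j},V)$ is
$p$-local, and its ring spectrum receives a ring map from $R_V$. So Lemma
\ref{down} can be applied repeatedly, and gives $\Map(X^{\wedge j},V)\sim0$ for
$j\geq n+1$. Now apply Lemma \ref{root} to $X^{\wedge2^i}$, by descending induction
on $i$.
\end{proof}

To pass from weak to genuine contractibility we use direct sums, as in Emmanouil's
criterion for the Mittag-Leffler condition \cite{emm}.

\begin{lem}\label{sum}
Let $\cdots\to G_1\to G_0$ be a tower of abelian groups. If $\lim$ and $\lim^1$ of
the tower $\{\bigoplus_\NN G_i\}$ vanish, then $G_j\to G_0$ is zero for some $j$.
\end{lem}

\begin{proof}
Let $\phi$ denote the bonding maps, and put $\partial(a_i)=(a_i-\phi a_{i+1})$. By
assumption $\partial$ is bijective on $\prod_i\bigoplus_\NN G_i$. In particular it
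is injective on $\prod_iG_i$.

Suppose that for each $j$ there is $g_j\in G_j$ with $\phi^jg_j\neq0$. Let
$b_j\in\bigoplus_\NN G_j$ be $g_j$ placed in the $j$-th summand, and write
$(b_i)=\partial(a_i)$. Projecting to the $j$-th summand and using injectivity, we
find that the $j$-th coordinate of $a_0$ is $\phi^jg_j$. So $a_0$ has infinitely
many nonzero coordinates, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem A]
Assume that $R_Y\wedge X=0$. Let $Z$ be the wedge of CW models of the spaces
$\Omega^mY^K$, for all $m\geq0$ and all finite $K\subset X$. Let
\[ V=\colim_r\,\Map(Z,Y)^r \]
be the weak product of countably many copies of $\Map(Z,Y)$. Then $V$ is $p$-local,
and Lemma \ref{formal} gives a ring map $R_Y\to R_V$.

For finite $K$ the module $R_Y\wedge K$ is compact. So there is a chain of finite
subcomplexes $K=K_0\subset K_1\subset\cdots$ in which every map
$R_Y\wedge K_i\to R_Y\wedge K_{i+1}$ is null. Its union $X_K$ is $R_Y$-acyclic,
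hence $R_V$-acyclic. Apply Proposition \ref{weak} to $\bigvee_KX_K$. We obtain
$k\geq2$, \emph{independent of $K$}, such that
\[ \pi_m\Map(X_K,V)=0\quad\text{for all }m\geq k-1. \]

Fix $K$ and put $G_i=[Z,\Omega^kY^{K_i}]$. Since $K_i$ is finite,
$\pi_k\Map(K_i,V)=\bigoplus_\NN G_i$. The Milnor exact sequences in degrees $k$ and
$k-1$ show that $\lim$ and $\lim^1$ of this tower vanish. By Lemma \ref{sum}, some
map $G_j\to G_0$ is zero.

Consider the element of $G_j$ that is the identity on the summand $\Omega^kY^{K_j}$
of $Z$ and constant on the other summands. Its vanishing in $G_0$ says that
$\Omega^kY^{K_j}\to\Omega^kY^K$ is nullhomotopic. As $k$ does not depend on $K$,
Lemma \ref{top}(ii) shows that $\Omega^kY^X$ is contractible.
\end{proof}

\section{Domains that serve all targets of a given height}\label{allY}

\begin{defn}
For $0\leq n\leq\infty$, a complex $X$ is \emph{$n$-finite} if
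$L_n^f\Sigma^\infty X$ is compact in the category of $L_n^f$-local spectra.
\end{defn}

Thus $X$ is $0$-finite if and only if $H_*(X;\QQ)$ is finite-dimensional. It is
$\infty$-finite if and only if $H_*(X;\ZZ_{(p)})$ is finitely generated. The
following theorem contains Theorem C. For $n=\infty$ it is a $p$-local counterpart
of \cite[Theorem 4.5.3]{S}.

\begin{thm}\label{all}
Let $0\leq n\leq\infty$ and let $P$ be a mod $p$ Moore space.
\begin{enumerate}
\item If $Y$ is $p$-local of height at most $n$ and $X$ is $n$-finite, then $Y^X$ is
eventually CW.
\item If, in addition, $Y$ has an eventual exponent, it suffices that $X\wedge P$ be
$n$-finite.
\item If $Y^X$ is eventually CW for all $p$-local $Y$ of height at most $n$, then
$X$ is $n$-finite.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Put $X'=X\vee\Sigma X$. By the localization theorem of Thomason and Neeman
\cite[Theorem 2.1]{neeman}, there is an $L_n^f$-equivalence from a finite $p$-local
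spectrum to $\Sigma^\infty X'_{(p)}$. (For $n=\infty$ this is immediate.) After
multiplying it by an integer prime to $p$ and suspending, we realize it by a map
$A\to\Sigma^kX'$ with $A$ a finite complex.

The mapping cone $C$ is $L_n^f$-acyclic, so $R_Y\wedge C=0$ by \eqref{kill}. By
Theorem A the space $Y^C$ is eventually contractible, and $Y^A$ has CW type by
Milnor's theorem. By Lemma \ref{top}(iii), $Y^{X'}$ and its retract $Y^X$ are
eventually CW.

(ii) Let $p^s$ be an eventual exponent, and put $P_s=S^2\cup_{p^s}e^3$. Stably,
$P_s$ is built from finitely many suspensions of $P$, so $X\wedge P_s$ is
$n$-finite. By (i), $Y^{X\wedge P_s}$ is eventually CW. For large $k$, the space
$\Omega^kY^{X\wedge P_s}$ is the homotopy fibre of the $p^s$-th power map of
$\Omega^{k+2}Y^X$, and this map is nullhomotopic. So it has $\Omega^{k+2}Y^X$ as a
homotopy retract.

(iii) Let $Y=\Omega^\infty E$, where
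\[ E=\bigvee_{m\geq0}\ \bigvee_K\ \Sigma^mL_n^f\Sigma^\infty(X/K) \]
and $K$ runs over the finite subcomplexes of $X$. Since $L_n^f$ is smashing, $E$ is
$L_n^f$-local. So $Y$ is $p$-local of height at most $n$.

By Lemma \ref{top}(i), there are $k$ and a finite $L$ such that
$E^{-k}(X/L)\to E^{-k}(X)$ is zero. As $\Sigma^kL_n^f\Sigma^\infty(X/L)$ is a
summand of $E$, the map $L_n^f\Sigma^\infty X\to L_n^f\Sigma^\infty(X/L)$ is null.
Hence $L_n^f\Sigma^\infty X$ is a retract of $L_n^f\Sigma^\infty L$.
\end{proof}

\section{Targets of height one and of infinite height}\label{explicit}

At height $-1$ every function space is eventually contractible. At height $0$,
Theorem \ref{nec}, Corollary \ref{supp} and Theorem \ref{all} show that $Y^X$ is
eventually CW if and only if $R_Y\wedge X$ is perfect, and if and only if
$H_*(X;\QQ)$ is finite-dimensional. The next theorem completes the proof of
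Theorem B.

For $p$-local $Y$, let $Y_0$ be the colimit of the sequence of maps
$\Omega^2Y\to\Omega^2Y$ induced by the degree $p$ map of $S^2$. This is the
rationalization of $\Omega^2Y$. Let $Y_\tau$ be the fibre of $\Omega^2Y\to Y_0$. The
functor $Y\mapsto Y_\tau$ preserves finite limits, and the homotopy groups of
$Y_\tau$ are $p$-power torsion.

\begin{thm}\label{expl}
Let $Y$ be $p$-local of height $n$, where $n=1$ or $n=\infty$. Let $h_*$ denote
$\ZZ/2$-graded $p$-local complex $K$-homology if $n=1$, and $H_*(-;\ZZ_{(p)})$ if
$n=\infty$. The following are equivalent.
\begin{enumerate}
\item $Y^X$ is eventually CW.
\item $R_Y\wedge X$ is perfect.
\item One of the following holds.
\begin{itemize}
\item[(a)] $h_*(X)$ is finitely generated.
\item[(b)] $h_*(X;\ZZ/p)$ is finite, $H_*(X;\QQ)$ is finite-dimensional, and
$Y_\tau$ has an eventual exponent.
\item[(c)] $h_*(X;\ZZ/p)$ is finite, and $Y$ has an eventual exponent.
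\end{itemize}
\end{enumerate}
\end{thm}

\begin{example}\label{ex}
Let $X=B\ZZ/p$. Its mod $p$ $K$-homology is finite, while $h_*(X)$ is a nonzero
divisible group for $n=1$. If $Y=\Omega^\infty(KU/p)$, then (c) holds. As
$\Omega^2Y\simeq Y$, the space $Y^X$ itself has CW type. It is not contractible, and
it is covered neither by Milnor's theorem nor by Kahn's. If $Y=BU_{(p)}$, then none
of (a), (b), (c) holds, and no iterated loop space of $Y^X$ has CW type.
\end{example}

For the proof, recall two facts about height one \cite{B79}, \cite[Chapter 8]{rav}.
The functor $L_1^f$ is localization at $KU_{(p)}$, and $L_1^f\mathbb S$ lies in the
thick tensor ideal generated by $KU_{(p)}$.

\begin{lem}\label{onefin}
If $h_*(X)$ is finitely generated, then $X$ is $n$-finite.
\end{lem}

\begin{proof}
Only $n=1$ needs an argument. Consider the spectra $E$ such that, for every family
of spectra $Z_i$, the map of function spectra
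\[ \bigvee_iF(X,E\wedge Z_i)\to F\Big(X,\bigvee_iE\wedge Z_i\Big) \]
is an equivalence. They form a thick tensor ideal. It contains $KU_{(p)}$, because
$KU_{(p)}\wedge X$ is a perfect $KU_{(p)}$-module. So it contains $L_1^f\mathbb S$,
which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expl}]
Theorem \ref{nec} gives (i)$\Rightarrow$(ii).

(iii)$\Rightarrow$(i). Cases (a) and (c) follow from Lemma \ref{onefin} and parts
(i) and (ii) of Theorem \ref{all}. In case (b), the space $Y_\tau$ has height at
most $n$ by Lemma \ref{formal}, so $(Y_\tau)^X$ is eventually CW by Theorem
\ref{all}(ii). The space $Y_0$ has height at most $0$ and $X$ is $0$-finite, so
$(Y_0)^X$ is eventually CW. Apply Lemma \ref{top}(iii).

(ii)$\Rightarrow$(iii). By Corollary \ref{supp}, $h_*(X;\ZZ/p)$ is finite. Write
$R=R_Y$. Let $A=KU_{(p)}$ if $n=1$, and $A=\mathbb S_{(p)}$ if $n=\infty$. We denote
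$p$-completion by a hat.

The $\hat A$-module $M=(A\wedge X)^\wedge$ is perfect. Indeed, for $n=1$ its
homotopy groups are finitely generated over $\ZZ_p$. For $n=\infty$ it is connective
and $p$-complete with finite mod $p$ homology. Let $C$ be the cofibre of
$\hat A\wedge X\to M$. Then $p$ acts invertibly on $C$.

Put $B=(A\wedge R)^\wedge$. This is an $\hat A$-algebra that receives a ring map
from $R$. Both $B\wedge X$ and $B\wedge_{\hat A}M$ are perfect $B$-modules, hence
$p$-complete. So $B\wedge_{\hat A}C$ is $p$-complete with $p$ acting invertibly,
and therefore it is zero. Since $\pi_*\hat A[1/p]$ is a graded field, either $C=0$
or $B[1/p]=0$.

Suppose that $C=0$. Then $\hat A\wedge X$ is perfect, so $h_*(X)\otimes\ZZ_p$ is
finitely generated over $\ZZ_p$. By faithful flatness (a) holds.

Suppose that $B[1/p]=0$. We claim that a power of $p$ annihilates $\hat R$. For
$n=\infty$ we have $B=\hat R$. For $n=1$, the spectra $E$ such that a power of $p$
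annihilates the identity of $(E\wedge R)^\wedge$ form a thick tensor ideal. It
contains $KU_{(p)}$, hence $L_1^f\mathbb S$. By \eqref{kill} we have
$L_1^f\mathbb S\wedge R\simeq R$, and the claim follows.

So for some $s$ the element $p^s$ vanishes in $\pi_0\hat R$, and hence in
$\pi_0(R/p^{s+1})$. This means that $p^s(1-pr)=0$ for some $r\in\pi_0R$. Map this
equation to $\pi_0R_{Y_\tau}$, and represent $r$ by a loop self-map of
$\Omega^kY_\tau$. The homotopy groups of that space are $p$-power torsion, so $1-pr$
acts bijectively on them. Thus $1-pr$ is a unit of $\pi_0R_{Y_\tau}$, and $Y_\tau$
has an eventual exponent.

If $Y$ itself has an eventual exponent, then (c) holds. Otherwise $H_*(X;\QQ)$ is
finite-dimensional by Corollary \ref{supp}, and (b) holds.
\end{proof}

\section{Miller function spaces}\label{millersec}

We end by checking that finite-dimensional targets fall under the case of infinite
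height.

\begin{prop}\label{fd}
Let $Y$ be a simply connected finite-dimensional complex with $H_*(Y;\FF_p)\neq0$.
Then $Y_{(p)}$ has infinite height.
\end{prop}

\begin{proof}
The space $V=Y_{(p)}$ is again finite-dimensional up to homotopy. Suppose that it
has finite height $n$. By McGibbon and Neisendorfer \cite{MN}, infinitely many
homotopy groups of $V$ contain an element of order $p$. Hence $n\geq1$.

Let $F$ have type $n$. As in the proof of Lemma \ref{down}, $\Omega^kV^F$ is an
infinite loop space for large $k$. Its homotopy groups are $p$-power torsion. Let
$U$ be its base point component. By Miller's theorem \cite{miller},
$\Map(B\ZZ/p,U)\simeq*$.

On the other hand, the $B\ZZ/p$-nullification of a connected infinite loop space
with $p$-power torsion homotopy groups is contractible; see McGibbon \cite{mcg} and
Levy \cite[\S3]{levy}. So $U\simeq*$ and $V^F\sim0$. Thus $V$ has height less than
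$n$, a contradiction.
\end{proof}

\begin{cor}
Let $Y$ be as in Proposition \ref{fd}, and let $H_*(X;\FF_p)\neq0$. Then $Y^X$ is
not eventually contractible. In particular, if $G$ is a locally finite group with
$H_*(BG;\FF_p)\neq0$, then no iterated loop space of $Y^{BG}$ has CW type.
\end{cor}

\begin{proof}
If $Y^X$ is eventually contractible, then $R_Y\wedge X=0$ by Theorem \ref{nec}. The
space $\Omega^2Y_{(p)}$ is a sequential colimit of power maps of $\Omega^2Y$, so
Lemma \ref{formal} gives a ring map $R_Y\to R_{Y_{(p)}}$. Hence
$R_{Y_{(p)}}\wedge X=0$. By Proposition \ref{fd} and Corollary \ref{supp},
$H_*(X;\FF_p)=0$.

The space $Y^{BG}$ is weakly contractible \cite{miller}. So any of its iterated loop
spaces that had CW type would be contractible.
\end{proof}

\end{document}
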